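\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{define}{Definition}[section]

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ot}{\mathbin{\mathring{\otimes}}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[A short proof of non-uniqueness in law]{A short proof of non-uniqueness in law for two-dimensional Navier--Stokes equations with weak diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yamazaki's non-uniqueness theorems for the two-dimensional Navier--Stokes equations with diffusion $(-\Delta)^m$, $0<m<1$, and an additive or a linear multiplicative noise. One pathwise iteration treats both noises. It rests on a single lemma about the linear Stokes system and needs no inductive hypothesis on the smallness of the Reynolds stress. The solutions start from rest, exist for all time and have all moments, so their laws can be told apart by their expectations.
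\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation from physics}

Two-dimensional (2-d) turbulence is commonly modeled by a fluid that is stirred by a random force and damped by a mechanism that may be weaker than ordinary viscosity. A standard model of this kind, on $\T^2\triangleq(\R/2\pi\mathbb Z)^2$, is
\begin{equation}\label{SNS}
du+\big[(-\Delta)^m u+\Div(u\otimes u)+\nabla\pi\big]dt=F(u)\,dB,\qquad \nabla\cdot u=0,
\end{equation}
where $m\in(0,1)$ and $B$ is a Wiener process. Such a model is meant to predict statistics. It is therefore natural to ask whether the initial velocity determines the law of a solution with finite kinetic energy.

\subsection{Previous results}

Convex integration was brought to the Euler equations by De Lellis and Sz\'ekelyhidi \cite{DS09}, and to the 3-d Navier--Stokes equations by Buckmaster and Vicol \cite{BV19}. Luo and Qu \cite{LQ20} treated \eqref{SNS} without noise. Hofmanov\'a, Zhu and Zhu \cite{HZZ19} proved non-uniqueness in law for the stochastic 3-d equations. Building on the last two works, Yamazaki \cite{Y20} answered the question above in the negative for every $m\in(0,1)$, for both an additive and a linear multiplicative noise. For well-posedness in classes of more regular solutions, see \cite{GR26}.

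The proof in \cite{Y20} has two layers. The first is a convex integration scheme up to a stopping time, built on Dirichlet kernels and carried out once for each noise. The second continues the law past the stopping time, using existence, stability and measurable selection of martingale solutions, and compares the result with a Galerkin solution.

Later works on related equations found substitutes for the second layer. In \cite{HZZ21} the construction is restarted at successive stopping times. Chen, Dong and Zhu \cite{CDZ22} avoided stopping times by iterating moment bounds, for solutions that need not be continuous in $L^2$. For the 3-d Euler equations, L.~L\"u and R.~Zhu \cite{LZ24} iterated moment bounds together with pathwise bounds that come from cutting off the noise.

The purpose of this paper is to prove all four theorems of \cite{Y20} by one short argument. Its only external inputs are the textbook facts listed in Subsection \ref{past}.

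\begin{remark}\label{ideas}
We write the equation as a linear Stokes system for a velocity $v$ and a stress $S$, together with a pointwise constraint between $v$ and $S$. The noise enters only the constraint. Three observations then shorten the proof.
\begin{enumerate}
\item We give the principal perturbation and the temporal corrector \emph{independent} amplitudes. All the PDE analysis then reduces to one linear statement with one large parameter, Lemma \ref{linear}. It involves neither the noise nor the current velocity, and it has three error terms.
\item We truncate and mollify the amplitudes and nothing else, and we do so \emph{after} taking square roots. There are no commutators and no higher-order chain rule estimates.
\item The truncation makes the $C^1$-norm of each iterate bounded by a deterministic number, and this is the only inductive hypothesis. The new Reynolds stress is at most a fixed random constant times a small deterministic number, whether or not the old one was small. Thus we need neither stopping times nor expectations in the iteration.
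\end{enumerate}
\end{remark}

\begin{remark}
Several ingredients are borrowed. The splitting into a linear system and a pointwise constraint is Tartar's framework, as used in \cite{DS09}. The temporal corrector is from \cite{BV19}. Our building blocks are a sheared form of the intermittent jets of \cite{BCV22}. Closely related traveling blocks appear in \cite{BMS21}, and in two dimensions in \cite{CL21,BM23}; those of \cite{CL21} were applied to a stochastic equation in \cite{LZ23}. The decorrelation estimate \eqref{decor} is a case of those in \cite{BV19,MS18}. The changes of variables that remove the noise, and one-sided mollification in time, are as in \cite{HZZ19}. Distinguishing stochastic solutions by their closeness to prescribed fields is done in \cite{CDZ22}. The nearest precedent for our truncation is the cut-off of the noise in \cite{LZ24}.
\end{remark}

\section{Statement of main results}

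Let $L^2_\sigma$ be the space of divergence-free fields in $L^2(\T^2;\R^2)$. The process $B$ is defined on $(\Omega,\mathcal F,\mathbf P)$, and $(\mathcal F_t)_{t\ge0}$ is the complete, right-continuous filtration that it generates. For a smooth $g\in L^2_\sigma$ set
\[
M^g_t(u)\triangleq\langle u(t)-u(0),g\rangle+\int_0^t\langle u,(-\Delta)^mg\rangle-\langle u\otimes u,\nabla g\rangle\,ds .
\]
A \emph{weak solution} is an adapted process $u$ with paths in $C([0,\infty);L^2_\sigma)$ such that almost surely (a.s.) $M^g_t(u)=\int_0^t\langle g,F(u)dB\rangle$ for all $t$ and $g$. Uniqueness in law refers to the following class, from \cite[Definition 4.1]{Y20}. As in that paper, $\varepsilon$ is the small exponent supplied by the construction.

\begin{define}\label{mart}
A probability measure $P$ on $C([0,\infty);H^{-3})\cap L^\infty_{\rm loc}([0,\infty);L^2_\sigma)$, with canonical process $\xi$, is a \emph{martingale solution} starting from $u^{\rm in}$ if:
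\begin{itemize}
\item[(M1)] $P$-a.s., $\xi(0)=u^{\rm in}$ and the Hilbert--Schmidt norm of the noise coefficient $F(\xi)$ is locally square-integrable in time;
\item[(M2)] each $M^g(\xi)$ is a continuous square-integrable martingale for the right-continuous canonical filtration, with quadratic variation $\int_0^t\|F(\xi)^*g\|^2ds$;
\item[(M3)] for all $t\geq0$ and $r\in\mathbb N$ there is $C_{t,r}<\infty$ such that
\[
\E^P\Big[\sup_{s\le t}\|\xi(s)\|_{L^2}^{2r}+\int_0^t\|\xi\|_{H^\varepsilon}^2ds\Big]\le C_{t,r}(1+\|u^{\rm in}\|_{L^2}^{2r}).
\]
\end{itemize}
\emph{Non-uniqueness in law} holds on an interval if two martingale solutions with the same $u^{\rm in}$ have different restrictions to that interval.
\end{define}

\subsection{The case of an additive noise}

Here $F\equiv1$ and $B$ is a $GG^*$-Wiener process, where $G$ is a Hilbert--Schmidt operator into $L^2_\sigma$. In Definition \ref{mart} the noise coefficient is then $G$. We assume that
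\begin{equation}\label{trace}
\Tr\big((-\Delta)^{1-m+2\sigma}GG^*\big)<\infty\quad\text{for some }\sigma>0 .
\end{equation}
This is weaker than the hypothesis of \cite{Y20}, which has $2-m$ in place of $1-m$.

\begin{theorem}\label{T1}
Let $m\in(0,1)$ and assume \eqref{trace}. For any $T>0$, $K>1$ and $\kappa\in(0,1)$ there are $\varepsilon\in(0,1)$, an a.s.\ positive stopping time $\mathfrak t$ with $\mathbf P(\mathfrak t\ge T)>\kappa$, and a weak solution $u$ of \eqref{SNS} with deterministic initial value $u^{\rm in}$, such that
\begin{equation}\label{bounded}
\operatorname*{ess\,sup}_{\Omega}\ \sup_{s\in[0,\mathfrak t]}\|u(s)\|_{H^\varepsilon}<\infty
\end{equation}
and
\begin{equation}\label{growA}
\|u(T)\|_{L^2}>K\|u^{\rm in}\|_{L^2}+K\big(T\Tr(GG^*)\big)^{1/2}\quad\text{on }\{\mathfrak t\ge T\}.
\end{equation}
\end{theorem}

\begin{theorem}\label{T2}
Let $m\in(0,1)$ and assume \eqref{trace}. Then non-uniqueness in law holds for \eqref{SNS} on $[0,\infty)$ and on $[0,T]$ for every $T>0$.
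\end{theorem}

\subsection{The case of a linear multiplicative noise}

Here $F(u)=u$ and $B$ is a real-valued Wiener process.

\begin{theorem}\label{T3}
Let $m\in(0,1)$. For this noise the conclusion of Theorem \ref{T1} holds with \eqref{growA} replaced by
\begin{equation}\label{growM}
\|u(T)\|_{L^2}>Ke^{T/2}\|u^{\rm in}\|_{L^2}\quad\text{on }\{\mathfrak t\ge T\}.
\end{equation}
\end{theorem}

\begin{theorem}\label{T4}
Let $m\in(0,1)$. For this noise, too, non-uniqueness in law holds for \eqref{SNS} on $[0,\infty)$ and on $[0,T]$ for every $T>0$.
\end{theorem}

\subsection{Both cases at once}

For $t\ge0$ define
\begin{equation}\label{hz}
\begin{aligned}
&h(t)\triangleq1, && z(t)\triangleq\int_0^te^{-(t-s)(-\Delta)^m}dB(s) &&\text{(additive case)},\\
&h(t)\triangleq e^{B(t)-t/2}, && z(t)\triangleq0 &&\text{(multiplicative case)},
\end{aligned}
\end{equation}
and put $h\triangleq1$, $z\triangleq0$ for $t<0$. The four theorems follow from the next one.

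\begin{theorem}\label{T5}
In either case there is $\varepsilon\in(0,1)$ with the following property. Let $\bar v\in C_c^\infty((0,\infty)\times\T^2;\R^2)$ be deterministic, divergence-free and mean-zero. Then \eqref{SNS} has a weak solution $u=h(v+z)$ with $u(0)=0$ and paths in $C([0,\infty);H^\varepsilon)$ such that $v$ is mean-zero,
\begin{equation}\label{moments}
\E\sup_{t\in[0,T]}\|u(t)\|_{H^\varepsilon}^r<\infty\quad\text{for all }T>0,\ r\in[1,\infty),
\end{equation}
and a.s.
\begin{equation}\label{close}
\sup_{t\ge0}\|v(t)-\bar v(t)\|_{L^1}\le1 .
\end{equation}
\end{theorem}

Section \ref{prelim} fixes notation and states two lemmas. Section \ref{proofs} deduces the theorems from them. The linear lemma is proved in Section \ref{seclinear}, and the lemma on the noise in the Appendix.

\section{Preliminaries}\label{prelim}

Fields are defined on $\R\times\T^2$. Given $T>0$, we write $\|f\|_r\triangleq\sup_{t\le T}\|f(t)\|_{L^r}$, and $\|f\|_{C^\gamma}$ is the \emph{space-time} $C^\gamma$-norm on $(-\infty,T]\times\T^2$. The iterates constructed below do not depend on $T$, and estimates in these norms are asserted for every $T$. A random field $f$ is \emph{adapted} if $f(t,x)$ is $\mathcal F_t$-measurable for all $t\ge0$ and all $x$.

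\begin{lemma}\label{noise}
In either case of \eqref{hz} there is $\alpha\in(0,1)$ such that, for every $T>0$,
\[
X\triangleq1+\|h\|_{C^\alpha}+\|1/h\|_{C^\alpha}+\|z\|_{C^\alpha}
\]
has finite moments of all orders. Moreover, $z$ has continuous paths in $H^1$, and $\sup_{t\le T}\|z(t)\|_{H^1}$ has finite moments of all orders.
\end{lemma}

We set $h\equiv1$ and $z\equiv0$ on the exceptional null set, so that $X<\infty$ for every sample and every $T$. From now on, the constants implied by $\lesssim$ depend only on $m$ and $\alpha$, except in the Appendix.

We write $\nabla^\perp\triangleq(\partial_2,-\partial_1)$, and $f\ot g$ for the trace-free part of $f\otimes g$. The operator $\PP$ is the orthogonal projection onto divergence-free fields of mean zero. We also use
\[
\cR f\triangleq\nabla\Delta^{-1}f+(\nabla\Delta^{-1}f)^T ,
\]
where $\Delta^{-1}$ annihilates constants. If $f=\PP f$, then $\cR f$ is symmetric and trace-free, and $\Div\cR f=f$.

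\begin{define}
A \emph{Stokes pair} $(v,S)$ consists of a smooth vector field $v=\PP v$ and a smooth symmetric trace-free matrix field $S$, both zero for $t\le0$, such that
\begin{equation}\label{stokes}
\partial_tv+(-\Delta)^mv+\PP\Div S=0 .
\end{equation}
\end{define}

We use three directions. For $j\in\{-2,0,2\}$ let $\zeta_j\triangleq(1,j)$ and $\Xi_j\triangleq\zeta_j\ot\zeta_j$, so that
\[
\Xi_0=\begin{pmatrix}1/2&0\\0&-1/2\end{pmatrix},\qquad
\Xi_{\pm2}=\begin{pmatrix}-3/2&\pm2\\ \pm2&3/2\end{pmatrix}.
\]
For $R=\big(\begin{smallmatrix}r&s\\s&-r\end{smallmatrix}\big)$ put $|R|\triangleq(r^2+s^2)^{1/2}$, $\Gamma_0(R)\triangleq6|R|-2r$ and $\Gamma_{\pm2}(R)\triangleq|R|\mp s/4$. The functions $\Gamma_j$ are non-negative and Lipschitz, they vanish at $0$, and
\begin{equation}\label{geom}
R=-\sum_j\Gamma_j(R)\,\Xi_j .
\end{equation}

Finally, fix the integer
\begin{equation}\label{k}
k\triangleq\lceil3/(1-m)\rceil .
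\end{equation}
The next lemma provides concentrated functions $\phi_j$ such that $(a\phi_j\zeta_j,\ c(\phi_j^2-1)\Xi_j)$ is close in $L^2\times L^1$ to a Stokes pair, for any two slowly varying amplitudes $a$ and $c$.

\begin{lemma}\label{linear}
For every $n\in\mathbb N$ there are smooth functions $\phi_j$ on $\R\times\T^2$, $j\in\{-2,0,2\}$, with pairwise disjoint supports and $\|\phi_j(t)\|_{L^2}=2\pi$ for all $t$, that have the following property. To each $j$ and each pair of smooth scalar functions $a,c$ vanishing for $t\le0$, one can assign a Stokes pair $(w,\Sigma)$ such that, with $M\triangleq\|a\|_{C^5}+\|c\|_{C^5}$,
\begin{subequations}\label{L}
\begin{align}
\|w-a\phi_j\zeta_j\|_2+\|w\|_1+\|\Sigma-c(\phi_j^2-1)\Xi_j\|_1&\lesssim Mn^{-1/2},\label{La}\\
\|w\|_2&\lesssim\|a\|_2+Mn^{-1/4},\label{Lb}\\
\|w\|_{C^1}+\|\Sigma\|_{C^1}&\lesssim Mn^{14k}.\label{Lc}
\end{align}
\end{subequations}
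If $a$ and $c$ are random and adapted, then $w$ and $\Sigma$ are adapted.
\end{lemma}

\section{Proofs of Theorems \ref{T1}--\ref{T5}}\label{proofs}

\subsection{Proof of Theorems \ref{T1}--\ref{T4} assuming Theorem \ref{T5}}

\begin{proof}[Proof of Theorems \ref{T2} and \ref{T4}]
The law of any solution $u$ from Theorem \ref{T5} is a martingale solution starting from $0$. Indeed, (M1) and (M3) follow from \eqref{moments}. The process $M^g(u)$ is a square-integrable stochastic integral with the required quadratic variation. Hence it and its compensated square are $(\mathcal F_t)$-martingales. Both are adapted to the smaller right-continuous filtration generated by $u$, so the tower property gives (M2).

In both cases of \eqref{hz} we have $\E h(t)=1$ and $\E[h(t)z(t)]=0$. Therefore \eqref{close} gives
\[
\|\E u(T)-\bar v(T)\|_{L^1}=\big\|\E\big[h(T)(v(T)-\bar v(T))\big]\big\|_{L^1}\le1 .
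\]
Choose two fields $\bar v$ whose values at time $T$ are at $L^1$-distance greater than $2$. The corresponding solutions both start from $0$ and have different expectations at time $T$. So their laws differ on $[0,T]$, and hence on $[0,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T3}]
We take $u^{\rm in}=0$. Let $Q\ge0$ denote the right side of \eqref{growA} or \eqref{growM}; in the latter case $Q=0$. First choose $L>0$ with $\mathbf P(\sup_{t\le T}\|z(t)\|_{L^1}\ge L)<(1-\kappa)/2$. Then apply Theorem \ref{T5} to a field with $\|\bar v(T)\|_{L^1}>1+L+2\pi Q$. Finally choose $L'>0$ with $\mathbf P(\sup_{t\in[0,T]}\|u(t)\|_{H^\varepsilon}\ge L')<(1-\kappa)/2$, and set
\[
\mathfrak t\triangleq T\wedge\inf\{t\ge0:\ \|z(t)\|_{L^1}\ge L\ \text{ or }\ \|u(t)\|_{H^\varepsilon}\ge L'\}.
\]
Both norms are continuous adapted processes that start at $0$. Hence $\mathfrak t$ is a positive stopping time, \eqref{bounded} holds, and $\mathbf P(\mathfrak t\ge T)>\kappa$. On $\{\mathfrak t\ge T\}$, \eqref{close} gives
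\[
2\pi\|u(T)\|_{L^2}\ge\|u(T)\|_{L^1}\ge h(T)\big(\|\bar v(T)\|_{L^1}-1-L\big)>2\pi h(T)Q .
\]
Since $h=1$ in the additive case and $Q=0$ in the multiplicative case, this is the claimed inequality.
\end{proof}

\subsection{Proof of Theorem \ref{T5} assuming Proposition \ref{step}}

We look for a solution of \eqref{stokes} that obeys the constraint $S=h\,(v+z)\ot(v+z)$. The \emph{Reynolds stress} of a Stokes pair $(v_q,S_q)$ is its defect in this constraint:
\begin{equation}\label{R}
R_q\triangleq h\,(v_q+z)\ot(v_q+z)-S_q .
\end{equation}

\begin{proposition}\label{step}
There are integers $b,\lambda_*\ge2$, depending only on $m$ and $\alpha$, with the following property. Let $\lambda_q\ge\lambda_*$ be a deterministic integer, and let $(v_q,S_q)$ be an adapted Stokes pair that satisfies
\begin{equation}\label{ind}
\|v_q\|_{C^1}+\|S_q\|_{C^1}\le\lambda_q
\end{equation}
for every sample and every $T$. Then there is an adapted Stokes pair $(v_{q+1},S_{q+1})$ that satisfies \eqref{ind} with $\lambda_{q+1}\triangleq\lambda_q^b$, and for every sample and every $T$,
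\begin{subequations}
\begin{align}
\|v_{q+1}-v_q\|_1&\le\lambda_q^{-1},\label{Pa}\\
\|v_{q+1}-v_q\|_2&\lesssim(X\|R_q\|_1)^{1/2}+\lambda_q^{-1},\label{Pb}\\
\|R_{q+1}\|_1&\lesssim X^7\lambda_q^{-1}.\label{Pc}
\end{align}
\end{subequations}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T5} assuming Proposition \ref{step}]
Extend $\bar v$ by zero to $t\le0$. Start from the Stokes pair $v_0\triangleq\bar v$, $S_0\triangleq-\cR(\partial_t\bar v+(-\Delta)^m\bar v)$. It is deterministic and compactly supported in time, so \eqref{ind} holds for some integer $\lambda_0\ge\lambda_*$. Apply Proposition \ref{step} repeatedly.

For $q\ge1$, \eqref{Pb}, \eqref{Pc} and \eqref{ind} give
\[
\|v_{q+1}-v_q\|_2\lesssim X^4\lambda_{q-1}^{-1/2},\qquad
\|v_{q+1}-v_q\|_{C^1}\le2\lambda_{q-1}^{b^2}.
\]
With $\varepsilon\triangleq1/(4b^2)$, interpolation between $L^2$ and $H^1$ yields
\[
\sup_{t\le T}\|(v_{q+1}-v_q)(t)\|_{H^\varepsilon}\lesssim X^4\lambda_{q-1}^{-(1-\varepsilon)/2+1/4}\le X^4\lambda_{q-1}^{-1/8}.
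\]
Thus, for every sample and every $T$, the sequence $v_q$ converges in $C([0,T];H^\varepsilon)$. The limit $v$ is adapted, divergence-free and mean-zero, and $v(0)=0$. Moreover $\sup_{t\le T}\|v(t)\|_{H^\varepsilon}\lesssim\lambda_1+X^4$, so \eqref{moments} follows for $u\triangleq h(v+z)$ from Lemma \ref{noise}. The bound \eqref{close} follows from \eqref{Pa}, because $\sum_q\lambda_q^{-1}\le2/\lambda_0\le1$.

By \eqref{R} and \eqref{Pc}, $S_q\to h\,(v+z)\ot(v+z)$ in $C([0,T];L^1)$. Passing to the limit in \eqref{stokes}, we obtain for every smooth $g\in L^2_\sigma$
\begin{equation}\label{limit}
\langle v(t),g\rangle+\int_0^t\langle v,(-\Delta)^mg\rangle-h\,\langle(v+z)\otimes(v+z),\nabla g\rangle\,ds=0 .
\end{equation}
In the additive case we add the identity $\langle z(t),g\rangle+\int_0^t\langle z,(-\Delta)^mg\rangle ds=\langle B(t),g\rangle$ to \eqref{limit}. In the multiplicative case $dh=h\,dB$, and $\langle v,g\rangle$ is $C^1$ in time by \eqref{limit}. So It\^o's product rule gives
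\[
d\langle u,g\rangle=\langle u,g\rangle\,dB+\big[\langle u\otimes u,\nabla g\rangle-\langle u,(-\Delta)^mg\rangle\big]dt .
\]
In both cases $u$ is a weak solution of \eqref{SNS}.
\end{proof}

\subsection{Proof of Proposition \ref{step}}

\subsubsection{Choice of parameters}

We write $\lambda\triangleq\lambda_q$ and set
\[
d\triangleq\lceil8/\alpha\rceil,\qquad N\triangleq\lambda^d,\qquad n\triangleq N^{28},\qquad b\triangleq400kd .
\]

\subsubsection{Mollification}

By \eqref{geom},
\begin{equation}\label{amp}
R_q=-\sum_j\rho_j\Xi_j,\qquad\text{where}\quad\rho_j\triangleq\Gamma_j(R_q)=hA_j^2,\quad A_j\triangleq(\rho_j/h)^{1/2}.
\end{equation}
From \eqref{R} and \eqref{ind} we have $\|R_q\|_{C^\alpha}\lesssim X(X+\lambda)^2\lesssim X^3\lambda^2$. Since $\Gamma_j$ is Lipschitz and $|\sqrt x-\sqrt y|\le\sqrt{|x-y|}$, it follows that
\begin{equation}\label{holder}
\|\rho_j\|_{C^\alpha}\lesssim X^3\lambda^2,\qquad\|A_j\|_{C^{\alpha/2}}\lesssim X^2\lambda .
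\end{equation}

Fix a smooth probability density $\eta$ on $\R\times\R^2$, supported in the part of the unit ball where $t>0$. For a continuous function $f\ge0$ let
\[
\cT f\triangleq\big(N^3\eta(N\,\cdot)\big)*\min\{f,N\}.
\]
The value of $\cT f$ at time $t$ depends only on earlier values of $f$. For $r\in[1,\infty]$ and $\gamma\in(0,1)$ we have
\begin{equation}\label{moll}
\|\cT f\|_{C^5}\lesssim N^6,\qquad\|\cT f\|_r\le\|f\|_r,\qquad
\|\cT f-f\|_\infty\le N^{-1}\|f\|_\infty^2+N^{-\gamma}\|f\|_{C^\gamma},
\end{equation}
where the last bound uses $0\le f-\min\{f,N\}\le f^2/N$. Define
\[
a_j\triangleq\cT A_j,\qquad c_j\triangleq\cT\rho_j .
\]
These functions are smooth and adapted. They vanish for $t\le0$ because $R_q$ does. By \eqref{holder} and \eqref{moll},
\[
\|c_j-\rho_j\|_\infty\lesssim N^{-\alpha}X^6\lambda^4,\qquad
\|a_j-A_j\|_\infty\lesssim N^{-\alpha/2}X^4\lambda^2,\qquad
\|a_j\|_\infty\lesssim X^2\lambda .
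\]
Since $ha_j^2-\rho_j=h(a_j+A_j)(a_j-A_j)$ and $N^{-\alpha/2}\le\lambda^{-4}$, we conclude that
\begin{equation}\label{amperr}
\|c_j-\rho_j\|_\infty+\|ha_j^2-\rho_j\|_\infty\lesssim X^7\lambda^{-1}.
\end{equation}

\subsubsection{Perturbation}

Let $(w_j,\Sigma_j)$ be the Stokes pair that Lemma \ref{linear} assigns to $j,a_j,c_j$. Put
\[
w\triangleq\sum_jw_j,\qquad v_{q+1}\triangleq v_q+w,\qquad S_{q+1}\triangleq S_q+\sum_j\Sigma_j .
\]
Then $(v_{q+1},S_{q+1})$ is an adapted Stokes pair, because \eqref{stokes} is linear.

In Lemma \ref{linear} we have $M\lesssim N^6$ by \eqref{moll}, so
\[
Mn^{-1/2}\le Mn^{-1/4}\lesssim N^{-1}\le\lambda^{-2}\qquad\text{and}\qquad Mn^{14k}\lesssim N^{6+392k}\le\lambda^{394kd}.
\]
These bounds are deterministic and independent of $T$. If $\lambda_*$ is large enough to absorb the implied constants, then \eqref{Lc} gives \eqref{ind} at level $q+1$, and \eqref{La} gives \eqref{Pa}. The bound \eqref{Pb} follows from \eqref{Lb}, since
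\[
\|a_j\|_2^2\le\|A_j\|_2^2=\|\rho_j/h\|_1\lesssim X\|R_q\|_1 .
\]

\subsubsection{Reynolds stress}

Let $W\triangleq\sum_ja_j\phi_j\zeta_j$. The $\phi_j$ have disjoint supports, so $W\ot W=\sum_ja_j^2\phi_j^2\,\Xi_j$. Using this and \eqref{amp} in the definition \eqref{R}, we find
\begin{align*}
R_{q+1}={}&h\big[(v_q+z)\ot w+w\ot(v_q+z)\big]\\
&+h\big[w\ot w-W\ot W\big]\\
&-\sum_j\big[\Sigma_j-c_j(\phi_j^2-1)\Xi_j\big]\\
&+\sum_j\big[(ha_j^2-c_j)\phi_j^2+(c_j-\rho_j)\big]\Xi_j .
\end{align*}
We estimate the four lines in the norm $\|\cdot\|_1$.
\begin{itemize}
\item The first is $\lesssim X(\lambda+X)\|w\|_1\lesssim X^2\lambda^{-1}$, by \eqref{La}.
\item The second is $\lesssim X\|w-W\|_2(\|W\|_2+\|w-W\|_2)\lesssim X^3\lambda^{-1}$, by \eqref{La} and the bound $\|W\|_2\lesssim\sum_j\|a_j\|_\infty\lesssim X^2\lambda$.
\item The third is $\lesssim\lambda^{-2}$, by \eqref{La}.
\item The fourth is $\lesssim X^7\lambda^{-1}$, by \eqref{amperr} and $\|\phi_j^2\|_1=4\pi^2$.
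\end{itemize}
This proves \eqref{Pc}, and with it Proposition \ref{step}.\qed

\section{Proof of Lemma \ref{linear}}\label{seclinear}

\subsection{Building blocks}

Fix $\chi\in C_c^\infty((0,1))$ with $\|\chi\|_{L^2}\|\chi'\|_{L^2}=2\pi$. For $s\ge1$, let $\chi_s$ be the $2\pi$-periodization of $s^{1/2}\chi(s\,\cdot)$. Put $\mu\triangleq n^{k+1}$ and
\[
\psi_j(t,x)\triangleq\frac1{n\mu}\,\chi_{\mu/n^2}\big(n(x^1-\mu t)+j\big)\,\chi_\mu\big(n(x^2-jx^1)\big),\qquad\phi_j\triangleq\partial_2\psi_j .
\]
On the support of $\phi_j$ we have $n(x^1-\mu t)\in(-j,1-j)$ modulo $2\pi$. These three intervals are disjoint, and hence so are the supports.

We now drop the index $j$. The function $\psi$ is $2\pi/n$-periodic in $x^1$ and in $x^2$. Because $\zeta\cdot\nabla$ annihilates $x^2-jx^1$, we have
\begin{equation}\label{ident}
D\psi=0\quad\text{for}\quad D\triangleq\mu^{-1}\partial_t+\zeta\cdot\nabla,\qquad\text{and}\qquad
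\nabla^\perp\psi=\phi\,\zeta-(0,\ \zeta\cdot\nabla\psi).
\end{equation}
Norms are computed by integrating first in $x^2$ and then in $x^1$. This gives $\|\phi(t)\|_{L^2}=\|\chi\|_{L^2}\|\chi'\|_{L^2}=2\pi$ and, for $r\in[1,\infty]$ and $i\in\{0,1,2\}$,
\begin{equation}\label{psi}
\|\nabla^i\psi\|_r\lesssim(n\mu)^{i-1}n^{k-2k/r},\qquad\|\zeta\cdot\nabla\psi\|_r\lesssim n^{-2}n^{k-2k/r}.
\end{equation}

We will use the exponent $p\triangleq4k/(4k-1)>1$, for which the factor $n^{k-2k/r}$ equals $n^{1/2-k}$ at $r=p$ and $n^{1/4}$ at $r=2p$. The function $\theta\triangleq\phi^2-1$ has mean zero and satisfies $D\theta=0$. By \eqref{psi} with $r=4$ and $r=2p$,
\begin{equation}\label{theta}
\|\theta\|_2\lesssim n^k,\qquad\|\nabla^i\theta\|_p\lesssim(n\mu)^in^{1/2}\quad(i=0,1).
\end{equation}
By periodicity we can write $\theta(t,x)=\tilde\theta(t,nx)$. Then $\Theta(t,x)\triangleq n^{-1}(\nabla\Delta^{-1}\tilde\theta)(t,nx)$ satisfies, by Lemma \ref{mult},
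\begin{equation}\label{Theta}
\Div\Theta=\theta,\qquad\|\Theta\|_p\lesssim n^{-1}\|\theta\|_p\lesssim n^{-1/2}.
\end{equation}

\subsection{The velocity}

Define
\[
w\triangleq\nabla^\perp(a\psi)+\mu^{-1}\PP(c\theta\zeta),
\]
so that $w=\PP w$. By \eqref{ident},
\[
w-a\phi\zeta=\psi\nabla^\perp a-a\,(0,\ \zeta\cdot\nabla\psi)+\mu^{-1}\PP(c\theta\zeta).
\]
Hence \eqref{psi} and \eqref{theta} give
\begin{equation}\label{w2}
\|w-a\phi\zeta\|_2\lesssim M\big((n\mu)^{-1}+n^{-2}+\mu^{-1}n^k\big)\lesssim Mn^{-1}.
\end{equation}
The same estimates and the boundedness of $\PP$ on $L^p$ give
\begin{equation}\label{wp}
\|\nabla^iw\|_p\lesssim M(n\mu)^in^{1/2-k}\qquad(i=0,1).
\end{equation}
In particular $\|w\|_1\lesssim Mn^{-1/2}$. Finally, by \eqref{Theta}, at each time $t\le T$
\begin{equation}\label{decor}
\int_{\T^2}a^2\phi^2\,dx-\int_{\T^2}a^2\,dx=-\int_{\T^2}\nabla(a^2)\cdot\Theta\,dx\lesssim M^2n^{-1/2}.
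\end{equation}
Together with \eqref{w2}, this proves \eqref{Lb}.

\subsection{The stress}

Define
\[
f\triangleq\partial_tw+(-\Delta)^mw+\PP\Div(c\theta\,\Xi),\qquad\Sigma\triangleq c\theta\,\Xi-\cR f .
\]
Since $f=\PP f$, the pair $(w,\Sigma)$ is a Stokes pair. It is obtained from $a$ and $c$ by multiplication with deterministic functions, spatial Fourier multipliers, and time derivatives, which are limits of backward difference quotients. So it is adapted if $a$ and $c$ are.

To complete the proof of \eqref{La}, it suffices to show that $\|\cR f\|_p\lesssim Mn^{-1/2}$. As $\PP$ annihilates gradients, $\PP\Div(c\theta\,\Xi)=\PP\big((\zeta\cdot\nabla)(c\theta)\,\zeta\big)$. This term combines with the time derivative of the second part of $w$ to give $\PP(D(c\theta)\,\zeta)$. Because $D\theta=0$, we obtain
\begin{equation}\label{f}
f=\nabla^\perp\partial_t(a\psi)+(-\Delta)^mw+\PP\big((Dc)\,\theta\zeta\big).
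\end{equation}
By Lemma \ref{mult}, the operators $\cR\nabla^\perp$, $\cR(-\Delta)^{m/2}$, $\cR\PP$ and $\cR\PP\Div$ are bounded on $L^p$. We treat the three terms of \eqref{f} in turn.

For the first, $\partial_t\psi=-\mu\,\zeta\cdot\nabla\psi$, so \eqref{psi} gives
\[
\|\cR\nabla^\perp\partial_t(a\psi)\|_p\lesssim M\big(\|\psi\|_p+\mu\|\zeta\cdot\nabla\psi\|_p\big)\lesssim Mn^{k+1}n^{-2}n^{1/2-k}=Mn^{-1/2}.
\]
For the second, \eqref{interp} and \eqref{wp} give
\[
\|\cR(-\Delta)^mw\|_p\lesssim\|w\|_p^{1-m}\|\nabla w\|_p^m\lesssim Mn^{(k+2)m+1/2-k}\le Mn^{-1/2},
\]
since $k(1-m)\ge3>1+2m$ by \eqref{k}. This is the step that requires $m<1$.

For the third, write $(Dc)\,\theta\zeta=\Div\big((Dc)\,\zeta\otimes\Theta\big)-(\Theta\cdot\nabla Dc)\,\zeta$. Then \eqref{Theta} gives
\[
\big\|\cR\PP\big((Dc)\,\theta\zeta\big)\big\|_p\lesssim M\|\Theta\|_p\lesssim Mn^{-1/2}.
\]
This proves \eqref{La}.

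It remains to prove \eqref{Lc}, for which a crude count is enough. By their definitions, $w$ and $\Sigma$ are sums of spatial multipliers of order at most $2$ applied to $a\psi$ and $c\theta$, and of order at most $0$ applied to $\partial_t(a\psi)$ and $\partial_t(c\theta)$. The embedding $H^2\subset L^\infty$ therefore gives
\[
\|w\|_{C^1}+\|\Sigma\|_{C^1}\lesssim\|a\psi\|_{C^5}+\|c\theta\|_{C^5}.
\]
The functions $\psi$ and $\theta$ have size $O(n^{2k})$, and each space or time derivative costs a factor of at most $\max\{n\mu,\ \mu^2/n\}=n^{2k+1}$. So the right side is $\lesssim Mn^{12k+5}\le Mn^{14k}$, because $k\geq3$.\qed

\section{Appendix}

\subsection{Past results}\label{past}

Besides Sobolev embeddings and basic It\^o calculus, we use the following standard facts.

\begin{lemma}[Mikhlin's theorem on the torus; see \cite{G14}]\label{mult}
Let $1<p<\infty$. Suppose that the symbol of a Fourier multiplier on $\T^2$ vanishes at $0$ and agrees elsewhere with a function that is smooth and homogeneous of degree at most $0$ on $\R^2\setminus\{0\}$. Then the multiplier is bounded on $L^p(\T^2)$.
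\end{lemma}

For $m\in(0,1)$ and $p\in[1,\infty]$ one has the interpolation inequality
\begin{equation}\label{interp}
\|(-\Delta)^{m/2}f\|_{L^p}\lesssim\|f\|_{L^p}^{1-m}\|\nabla f\|_{L^p}^m .
\end{equation}
It follows by inserting $\|f-f(\cdot+y)\|_{L^p}\le\min\{2\|f\|_{L^p},|y|\|\nabla f\|_{L^p}\}$ into the formula $(-\Delta)^{m/2}f=C_m\int_{\R^2}(f-f(\cdot+y))|y|^{-2-m}dy$.

\begin{lemma}[Kolmogorov's test for Gaussian processes; see {\cite[Chapter 3]{DZ14}}]\label{kolm}
Let $Z$ be a centered Gaussian process on $[0,T]$ with values in a separable Hilbert space $H$. Suppose that $Z(0)=0$ and $\E\|Z(t)-Z(s)\|_H^2\le C|t-s|^\gamma$ for some $\gamma\in(0,1]$. Then for every $\alpha\in(0,\gamma/2)$, $Z$ has a version whose norm in $C^\alpha([0,T];H)$ has finite moments of all orders.
\end{lemma}

\subsection{Proof of Lemma \ref{noise}}

In the multiplicative case take $\alpha=1/4$ and put $\beta(t)\triangleq B(t)-t/2$. Then
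\[
\|h^{\pm1}\|_{C^\alpha}\lesssim e^{\sup_{[0,T]}|\beta|}\big(1+\|\beta\|_{C^\alpha([0,T])}\big).
\]
The first factor has all moments by the reflection principle, and the second by Lemma \ref{kolm}.

In the additive case we may decrease $\sigma$ in \eqref{trace}, so assume $\sigma<1$. For $l\in\mathbb Z^2$ let $\hat B_l$ be the $l$-th Fourier coefficient of $B$, and put $q_l\triangleq\E|\hat B_l(1)|^2$. The hypotheses on $G$ say that $q_0+\sum_{l\neq0}|l|^{2-2m+4\sigma}q_l<\infty$. Let $0\le s\le t\le T$. For $l\ne0$, the It\^o isometry gives
\[
\E|\hat z_l(t)-\hat z_l(s)|^2\le q_l\,\frac{1-e^{-(t-s)|l|^{2m}}}{|l|^{2m}}\le q_l\,(t-s)^\sigma|l|^{-2m(1-\sigma)},
\]
while for $l=0$ the left side equals $q_0(t-s)$. Since $2+2\sigma-2m(1-\sigma)\le2-2m+4\sigma$, summing over $l$ gives
\[
\E\|z(t)-z(s)\|_{H^{1+\sigma}}^2\le C(G,T)\,(t-s)^\sigma .
\]
Now apply Lemma \ref{kolm} with $H=H^{1+\sigma}$ and $\alpha=\sigma/4$, and use the embedding $H^{1+\sigma}(\T^2)\subset C^\alpha(\T^2)$.\qed

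\end{document}
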